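\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\defeq}{\coloneqq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\0}{\varnothing}
\newcommand{\emphd}[1]{\textbf{\textit{#1}}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\cT}{\mathcal{T}}

\title{Hardness of Sampling and Counting Edge-Colorings\\ of Bounded Degree Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problems of sampling and approximately counting the proper $q$-edge-colorings of a multigraph of maximum degree $\Delta=O(1)$.
Efficient samplers are known for $q\geq 2\Delta$, while finding a single coloring takes polynomial time whenever one exists and $q\geq\Delta+1$.
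We show that sampling and counting can be intractable when finding is easy.
For $\Delta+1\leq q\leq\Delta+\varepsilon\Delta^{1/3}$, it is \textsf{NP}-hard to approximate the number of colorings within an exponential factor, and almost uniform sampling is impossible unless $\mathsf{NP}=\mathsf{RP}$.
This holds for bipartite multigraphs, and for $q=\Delta+1$ it holds with maximum multiplicity $O(\Delta^{2/3})$.
In the same range we prove, unconditionally, that the Kempe chain dynamics can take exponential time to mix.
Finally, on a class of multigraphs containing our hard instances, we give a deterministic approximation scheme for $q\geq\Delta+C\Delta^{1/3}$.
That class therefore has a computational threshold at $\Delta+\Theta(\Delta^{1/3})$ colors.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, a multigraph is finite and has no loops, and parallel edges are regarded as distinct objects.
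We write $[q]\defeq\{1,\ldots,q\}$.
The maximum degree of $G$ is denoted by $\Delta(G)$, and the largest number of edges joining two vertices by $\mu(G)$.

\begin{definition}
A \emphd{proper $q$-edge-coloring} of $G$ is a map $\phi\colon E(G)\to[q]$ that is injective on the edges at each vertex.
We let $Z_q(G)$ be the number of such maps, and $\chi'(G)$ the least $q$ with $Z_q(G)>0$.
\end{definition}

The question of when $Z_q(G)>0$ has classical answers.

\begin{theorem}[K\H{o}nig \cite{Konig}, Shannon \cite{Shannon}, Vizing \cite{Vizing}]\label{theo:classical}
Let $G$ have maximum degree $\Delta$. Then $\chi'(G)\leq\min\{\lfloor3\Delta/2\rfloor,\,\Delta+\mu(G)\}$. If $G$ is bipartite, then $\chi'(G)=\Delta$.
\end{theorem}

The algorithmic side of this theorem is now well understood.
For $\Delta=O(1)$, Dhawan \cite{Dhawan} attained the bounds of Shannon and Vizing in linear time and in polylogarithmically many distributed rounds, using short chains of recolorings.
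Near-linear time algorithms for all $\Delta$ are due to Cole, Ost and Schirra \cite{COS} in the bipartite case and to Assadi et al.\ \cite{ABBCSZ} in general.
Following the proof of the Goldberg--Seymour conjecture \cite{CJZ}, a coloring with $\max\{\chi'(G),\Delta+1\}$ colors can be found in polynomial time \cite{Jing}.
Thus a single spare color removes the \textsf{NP}-hardness \cite{Holyer} of finding a coloring.

It is natural to ask whether spare colors also make it easy to produce a \emph{random} coloring, or to estimate $Z_q(G)$.
Exact counting is \#\textsf{P}-hard for all $q\geq\Delta\geq3$ \cite{CGW}.
Table~\ref{table:history} lists the main sampling results.
The samplers for general graphs all use the Glauber dynamics, which recolors one edge at a time and need not be irreducible when $q<2\Delta$ (see \cite{WZZ}).
Abdolazimi, Liu and Oveis Gharan \cite{ALO} asked whether some other method works for graphs with fewer than $2\Delta$ colors, or whether there is a hardness result in this range; see also \cite{DKLP}.
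Hardness of approximate counting is known for \emph{vertex} colorings with fewer colors than the maximum degree \cite{GSV,Bip}, but those instances are not line graphs.
We are not aware of any earlier hardness result for approximately counting $q$-edge-colorings with $q>\Delta$ in a range where colorings are guaranteed to exist.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Number of colors & Inputs & Sampling is\\
\hline
\cite{Jerrum} & $\geq4\Delta-3$ & multigraphs & easy\\
\cite{ALO} & $\geq(10/3+o(1))\Delta$ & simple graphs & easy\\
\cite{WZZ} & $\geq(2+o(1))\Delta$ & simple graphs & easy\\
\cite{Haqi} & $\geq2\Delta+3$ & simple graphs & easy\\
\cite{Glauber} & $\geq2\Delta$ & multigraphs & easy\\
\cite{DHP} & $\geq\Delta+1$ & trees & easy\\
Theorem~\ref{theo:hard} & $\Delta+1,\ldots,\Delta+\varepsilon\Delta^{1/3}$ & bipartite multigraphs & hard\\
\hline
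\end{tabular}
\caption{Sampling edge-colorings. Bounds for vertex colorings are applied to the line graph.}\label{table:history}
\end{table}

Our main result shows that for multigraphs the second alternative occurs.
An approximation of $Z$ within a factor $R$ means a number in $[Z/R,\,RZ]$.

\begin{theorem}[Hardness with spare colors]\label{theo:hard}
There is an absolute constant $\varepsilon>0$ with the following property.
Fix integers $\Delta$ and $c$ with $1\leq c\leq\varepsilon\Delta^{1/3}$, and let $q\defeq\Delta+c$.
Consider $n$-vertex bipartite multigraphs $G$ with maximum degree $\Delta$, minimum degree at least $\Delta-1$, and $\mu(G)=O(c\Delta^{2/3})$.
\begin{enumerate}
\item\label{item:count} It is \textsf{NP}-hard to approximate $Z_q(G)$ within a factor $\exp(n/\Delta^{1/3})$.
\item\label{item:sample} Unless $\mathsf{NP}=\mathsf{RP}$, no randomized polynomial time algorithm outputs a $q$-edge-coloring of $G$ whose distribution is within total variation distance $1/2$ of uniform.
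\end{enumerate}
\end{theorem}

In particular, the theorem applies to $q=\Delta+1$ for every sufficiently large $\Delta$.
The constant hidden in the bound on $\mu(G)$ is absolute.

The recoloring step behind Theorem~\ref{theo:classical} exchanges two colors along a \emphd{Kempe chain}, that is, along a component of the subgraph formed by those colors.
Random exchanges of this kind are the obvious candidate for a sampler below $2\Delta$ colors.
Call a Markov chain on the proper $q$-edge-colorings \emphd{bichromatic} if the uniform distribution is stationary and each step recolors only edges taken from at most two color classes.
This covers the Glauber dynamics, flips of Kempe chains of any length, and simultaneous flips of many chains in the same two colors.

\begin{theorem}[Slow mixing]\label{theo:mixing}
Let $\Delta$, $c$ and $q$ be as in Theorem~\ref{theo:hard}.
There are arbitrarily large $n$-vertex multigraphs of the kind described there on which every bichromatic chain has mixing time at least $\exp(n/\Delta^{1/3})$.
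\end{theorem}

Our last result explains the exponent $1/3$.

\begin{definition}\label{defn:cluster}
Let $G$ have maximum degree at most $\Delta$.
A \emphd{$d$-clustering} of $G$ is a partition of $V(G)$ into \emphd{clusters} of at most $\Delta$ vertices each, such that at most $d$ edges leave each cluster and any two clusters are joined by at most one edge.
\end{definition}

\begin{theorem}[Algorithm for clustered multigraphs]\label{theo:fptas}
For every $d\geq1$ there is a constant $C_d$ with the following property.
Fix $\Delta$ and $q\geq\Delta+C_d\Delta^{1/3}$.
Given an $n$-vertex multigraph $G$ of maximum degree at most $\Delta$, a $d$-clustering of $G$, and $\xi>0$, one can deterministically approximate $Z_q(G)$ within a factor $e^{\xi}$ in time polynomial in $n$ and $1/\xi$.
\end{theorem}

The instances built for Theorem~\ref{theo:hard} come with a $6$-clustering.
So for each fixed $d\geq6$, counting colorings of $d$-clustered multigraphs changes from hard to easy at $\Delta+\Theta(\Delta^{1/3})$ colors.

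We outline the arguments in \S\ref{subsec:overview}.
The tools common to all three theorems are developed in \S\ref{sec:prelim}, and our gadget is analyzed in \S\ref{sec:gadget}.
Theorems~\ref{theo:hard}, \ref{theo:mixing} and \ref{theo:fptas} are proved in \S\ref{sec:hard}, \S\ref{sec:mixing} and \S\ref{sec:fptas}, respectively.

\subsection{Proof Overview}\label{subsec:overview}

A spare color lets us escape from local constraints, so we do not try to enforce any.
The difficulty of our instances comes from entropy instead.

\paragraph{Leaky wires.}
Join two vertices by $\Delta-1$ parallel edges and attach a dangling edge to each.
With $q=\Delta+c$ colors, a coloring of the dangling edges has $(q-1)/c$ times as many extensions when the two colors agree as when they differ.
So this multigraph acts as a wire that transmits a color with probability about $1/c$.
Our gadget is a wire with several dangling edges and much smaller multiplicity.
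It is a regular bipartite multigraph with about $\tau$ missing colors on each side, counted with repetition, where $\tau$ is a parameter we can tune.
It transmits a color between given dangling edges on opposite sides with probability $\Theta(1/\tau)$.

\paragraph{Closed loops.}
Place a gadget at each vertex of a simple graph $H$, and join the dangling edges according to $E(H)$.
Following the transmitted colors splits $E(H)$ into trails.
An open trail with $\ell$ edges has relative weight about $\tau^{-(\ell-1)}$.
A closed trail has weight about $q\tau^{-\ell}$, since its last agreement of colors is implied by the others.
Take $\tau$ to be a small constant multiple of $q^{1/3}$.
Then triangles have large weight and no other trail has weight above $1$.
A typical coloring therefore displays a nearly maximum packing of edge-disjoint triangles in $H$, and such a packing is \textsf{NP}-hard to find.
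When $c\gg q^{1/3}$, all trails with more than one edge are light, whatever the gadgets are, and a cluster expansion converges.

\paragraph{Related ideas.}
Cai, Guo and Williams \cite{CGW} used partitions into circuits to prove hardness of \emph{exact} counting of edge-colorings.
A large weight per loop is known to favor packings of shortest loops in the loop $O(n)$ model \cite{DPSS}.
Deducing hardness of counting from a large weight on the elements of an independent set is a standard step \cite{LV,DFJ}, and our algorithm uses the polymer method of \cite{KP,HPR,JKP}.
The new point is that uniform edge-colorings, with spare colors and without lists or precolored edges, produce such weights.

\paragraph{Optimality.}
The number of colorings is at most $q^{\Delta n}$, so the factor in Theorem~\ref{theo:hard} has the right form in $n$.
Theorem~\ref{theo:fptas} shows that the range of $c$ is optimal up to a constant factor for clustered multigraphs.
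We do not prove that $\Delta+C\Delta^{1/3}$ colors suffice for all bipartite multigraphs.
Our results also leave the question of \cite{ALO} open for simple graphs, since the gadget needs multiplicity of order $\Delta^{2/3}$.
They do show that a sampler for $(\Delta+1)$-edge-colorings of simple graphs would have to use the absence of many parallel edges, even on bipartite inputs (unless $\mathsf{NP}=\mathsf{RP}$).

\section{Notation and Preliminaries on Clusters}\label{sec:prelim}

From now on, a coloring of a multigraph means a proper $q$-edge-coloring.
A color is \emphd{missing} at a vertex if no edge at that vertex has it.

\subsection{Pieces and pairings}

A \emphd{piece} is a multigraph together with $r\leq q$ \emphd{ports}, which are edges having only one endpoint, numbered $1,\ldots,r$.
Ports count towards degrees, and are colored like all other edges.
For $x\in[q]^r$, let $W(x)$ be the number of colorings of the piece in which port $i$ has color $x_i$ for every $i$.
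The \emphd{pattern} of $x$ is the partition of the ports into classes of equal color.
Permuting colors shows that $W(x)$ depends only on the pattern of $x$.

A \emphd{pairing} is a set $\pi$ of disjoint pairs of ports, possibly empty.
We identify it with the pattern consisting of these pairs and of singletons.
This defines $W(\pi)$; in particular, $W(\0)$ is the value of $W$ when all ports have distinct colors.
For any $x$, let $\pi(x)$ be obtained by pairing, within each class of $x$, the first port with the second, the third with the fourth, and so on.
Thus $|\pi(x)|=\sum_C\lfloor|C|/2\rfloor$, where $C$ runs over the classes.

A Kempe chain has only two ends.
As a result, bounds for pairings extend to all patterns.

\begin{lemma}\label{lemma:kempe}
Let $K,\rho\geq1$. Suppose that a piece with $r$ ports satisfies $W(\pi)\leq K\rho^{|\pi|}W(\0)$ for all pairings $\pi$.
Then $W(x)\leq r^rK\rho^{|\pi(x)|}W(\0)$ for all $x\in[q]^r$.
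\end{lemma}

\begin{proof}
Let $k$ be the number of classes of $x$.
We prove the bound with $r^{r-k}$ in place of $r^r$, by downward induction on $k$.
If all classes have size at most $2$, it follows from the hypothesis.

Otherwise, choose a class $C$ with $|C|\geq3$, a port $i\in C$, and a color $\beta$ that is not used by $x$.
Let $\alpha\defeq x_i$.
In a coloring counted by $W(x)$, the edges colored $\alpha$ or $\beta$ form a path starting with port $i$.
This path ends at a vertex or with another port $j$.
In the latter case $j\in C$, as no port has color $\beta$.
Exchange $\alpha$ and $\beta$ along the path.
Repeating the exchange restores the coloring, so the operation is injective.
Hence
\[
W(x)\leq W(x^i)+\sum_{j\in C\setminus\{i\}}W(x^{ij}),
\]
where $x^i$ and $x^{ij}$ are obtained from $x$ by giving the color $\beta$ to the indicated ports.
The right side has at most $r$ terms.
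Each of its arguments $x'$ has $k+1$ classes, since $|C|\geq3$, and satisfies $|\pi(x')|\leq|\pi(x)|$.
The induction hypothesis now gives the bound.
\end{proof}

\subsection{Linkings and trails}\label{subsec:link}

Suppose $G$ has a $d$-clustering.
Contracting the clusters and deleting the edges inside them gives a simple graph $H$ of maximum degree at most $d$.
We identify $E(H)$ with the set of edges of $G$ between clusters.
Each $u\in V(H)$ determines a piece, whose ports are the edges of $H$ at $u$.
For $x\in[q]^{E(H)}$, write $W_u(x)$ and $\pi_u(x)$ for the values of $W$ and $\pi$ on this piece at the restriction of $x$.
Exactly $\prod_uW_u(x)$ colorings of $G$ agree with $x$ on $E(H)$, and so
\begin{equation}\label{eq:Z}
Z_q(G)=\sum_{x\in[q]^{E(H)}}\ \prod_{u\in V(H)}W_u(x).
\end{equation}
We will compare this with the quantity
\[
Z_0\defeq q^{|E(H)|}\prod_{u\in V(H)}W_u(\0).
\]
For fixed $\Delta$, $q$ and $d$ the pieces have bounded size, so $Z_0$ is computable in polynomial time.

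A \emphd{linking} $\pi=(\pi_u)_{u\in V(H)}$ is a choice of a pairing at each vertex of $H$.
We set $|\pi|\defeq\sum_u|\pi_u|$ and $\pi(x)\defeq(\pi_u(x))_{u\in V(H)}$.
An edge of $H$ is in at most one pair at each of its ends, so following the pairs partitions $E(H)$ into \emphd{trails}.
An open trail with $\ell\geq1$ edges uses $\ell-1$ pairs, and a closed one uses $\ell$ pairs.
Since $H$ is simple, a closed trail has at least three edges, and a closed trail with three edges is a triangle.
Let $\cyc(\pi)$ be the number of closed trails. Then
\begin{equation}\label{eq:trails}
\pi\text{ has }|E(H)|-|\pi|+\cyc(\pi)\text{ trails},\qquad\text{and}\qquad\cyc(\pi)\leq|\pi|/3.
\end{equation}
If $\pi(x)=\pi$, then $x$ is constant on each trail of $\pi$.
We also note that a piece with at most $d$ ports has at most $d^d$ pairings.

\section{The Gadget}\label{sec:gadget}

Let $q=\Delta+c$ and $s\defeq c+1$.
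In this section, $t$ is an integer and $\tau\defeq ts$, subject to
\begin{equation}\label{eq:assume}
t\geq12,\qquad t(t+1)\leq\Delta-1,\qquad16\tau^2\leq q.
\end{equation}

We define a bipartite multigraph $B$ with sides $L\cup\{l^*\}$ and $R\cup\{r^*\}$, where $|L|=|R|=t$.
Put
\[
m\defeq\left\lceil\frac{\Delta-1}{t+1}\right\rceil,\qquad j\defeq(t+1)m-(\Delta-1).
\]
By \eqref{eq:assume}, we have $0\leq j\leq t\leq m$.
Join each vertex of $L$ to each vertex of $R$ by $m$ edges.
Join $l^*$ to each vertex of $R$, and $r^*$ to each vertex of $L$, by $m-j$ edges.
Join $l^*$ to $r^*$ by $m+(t-1)j$ edges.
Every vertex has degree $(t+1)m-j=\Delta-1$, and
\begin{equation}\label{eq:mult}
\mu(B)\leq\Delta/t+1+t^2.
\end{equation}
Any permutation of $L$ together with any permutation of $R$ extends to an automorphism of $B$.
The two starred vertices serve only to avoid a divisibility condition on $\Delta$.

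A \emphd{gadget} is a piece obtained from $B$ by attaching $r\leq6$ ports to distinct vertices of $L\cup R$.
A pairing is \emphd{crossing} if each of its pairs has one port in $L$ and one in $R$.

\begin{lemma}\label{lemma:gadget}
There is an absolute constant $K\geq1$ such that every gadget has $W(\0)>0$ and satisfies the following.
\begin{enumerate}
\item For every $x\in[q]^r$, we have $W(x)\leq K(q/\tau)^{|\pi(x)|}W(\0)$.
\item For every crossing pairing $\pi$, we have $W(\pi)\geq K^{-1}(q/\tau)^{|\pi|}W(\0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By K\H{o}nig's theorem, $B$ has a coloring. Let $\phi$ be a uniformly random one.
A \emphd{hole} is a pair $(v,\alpha)$ such that $\alpha$ is missing at $v$ under $\phi$.
There are $s$ holes at each vertex, and $(t+1)s\leq2\tau$ holes on each side of $B$.
The two sides have the same size and each color class is a matching.
So each color $\alpha$ has the same number $n_\alpha$ of holes on both sides.
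Define
\[
Y\defeq\sum_{\alpha\in[q]}\max\{n_\alpha-1,\,0\}.
\]

\begin{claim}\label{claim:Y}
We have $\Pr[Y=0]\geq1/2$, and $\Pr[Y=y]\leq2^{-y}$ for all $y\geq0$.
\end{claim}

\begin{proof}
Let $N_y$ be the number of colorings of $B$ with $Y=y$.
Given such a coloring with $y\geq1$, fix a color $\alpha$ with $n_\alpha\geq2$ and a vertex $v\in L\cup\{l^*\}$ missing $\alpha$.
There are at least $q-2\tau\geq q/2$ colors $\beta$ with $n_\beta=0$.
For each of them, consider the maximal $\alpha\beta$-path starting at $v$.
Since $\beta$ is missing nowhere, the path starts and ends with an edge colored $\beta$.
Its other end is therefore a vertex on the opposite side that misses $\alpha$.
Exchanging the two colors on the path lowers $n_\alpha$ by one and makes $n_\beta=1$.
Thus $Y$ becomes $y-1$.

The original coloring can be recovered from the new one and the pair $(\alpha,\beta)$, because $v$ is now the only vertex on its side missing $\beta$.
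Both $\alpha$ and $\beta$ have holes in the new coloring, so there are at most $(2\tau)^2$ possible pairs.
It follows that $(q/2)N_y\leq4\tau^2N_{y-1}$, and \eqref{eq:assume} gives $N_y\leq N_{y-1}/2$.
Iterating this inequality, and summing it over $y\geq1$, gives the two assertions.
\end{proof}

Give each port $i$ a color $X_i$, chosen uniformly and independently among the $s$ colors missing at its vertex.
Then $\Pr[X=x]=W(x)/(Z_q(B)s^r)$ for every $x$.
For a pairing $\pi$, let $P(\pi)$ be the probability that the pattern of $X$ is exactly $\pi$.

\begin{claim}\label{claim:P}
For every pairing, $P(\pi)=O(\tau^{-|\pi|})$.
For every crossing pairing, $P(\pi)\geq2^{-7}\tau^{-|\pi|}$.
\end{claim}

\begin{proof}
By the symmetry of $B$, the law of $X$ does not change if we move the ports to uniformly random distinct vertices, keeping those of $L$ in $L$ and those of $R$ in $R$.
So, given $\phi$, we may process the ports one at a time.
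Each port takes a uniformly random hole among those at the vertices of its set, $L$ or $R$, that have no port yet.
The number of available holes lies between $(t-5)s\geq\tau/2$ and $\tau$.
We order the ports so that the two members of each pair of $\pi$ are consecutive.

A color has at most $Y+1$ holes on each side.
Hence the second port of a pair repeats the color of the first with conditional probability at most $2(Y+1)/\tau$.
As $|\pi|\leq3$, Claim~\ref{claim:Y} gives
\[
P(\pi)\leq(2/\tau)^{|\pi|}\,\E[(Y+1)^3]=O(\tau^{-|\pi|}).
\]

Now let $\pi$ be crossing, and condition on a coloring $\phi$ with $Y=0$.
Each hole has a unique \emph{partner}, the other hole of the same color, and the partner lies on the opposite side.
At a given step, call a hole \emph{fresh} if both it and its partner lie at vertices of $L\cup R$ that have no port yet.
At most seven vertices are excluded, counting $l^*$ and $r^*$, and each spoils $s$ holes on either side.
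So each side has at least $(t-6)s\geq\tau/2$ fresh holes.

An unpaired port, or the first port of a pair, thus takes a fresh hole with conditional probability at least $1/2$.
After that, the second port of the pair takes its partner with conditional probability at least $1/\tau$.
The color of a fresh hole differs from the colors of all earlier ports.
So if all these events occur, the pattern of $X$ is exactly $\pi$.
Together with $\Pr[Y=0]\geq1/2$, this gives $P(\pi)\geq2^{-7}\tau^{-|\pi|}$.
\end{proof}

The empty pairing is crossing, so $2^{-7}\leq P(\0)\leq1$ and $W(\0)>0$.
There are $q(q-1)\cdots(q-r+|\pi|+1)$ vectors with pattern $\pi$.
As $q\geq12$, it follows that
\[
(q/2)^{|\pi|}\,\frac{P(\pi)}{P(\0)}\leq\frac{W(\pi)}{W(\0)}\leq q^{|\pi|}\,\frac{P(\pi)}{P(\0)}.
\]
Claim~\ref{claim:P} now gives the second assertion of the lemma, and also the first assertion when the pattern of $x$ is a pairing.
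Lemma~\ref{lemma:kempe}, with $\rho=q/\tau$, extends the first assertion to all $x$.
\end{proof}

\section{Proof of Theorem~\ref{theo:hard}}\label{sec:hard}

Write $\ind(F)$ for the independence number of a graph $F$.
We reduce from the following gap problem.

\begin{theorem}[see \cite{AK,CC}]\label{theo:gap}
There is $\delta_0>0$ such that, given a simple cubic graph $F$ on $N$ vertices and an integer $a$, it is \textsf{NP}-hard to distinguish $\ind(F)\geq a$ from $\ind(F)\leq a-\delta_0N$.
\end{theorem}

\subsection{From independent sets to triangle packings}\label{subsec:H}

Given $F$, we build an oriented graph $H$.
Start with vertex-disjoint directed triangles $T_v$, one for each $v\in V(F)$.
Assign the three arcs of $T_v$ bijectively to the three edges of $F$ at $v$.
For an edge $vw$ of $F$, let $z_0\to z_1$ and $z_4\to z_5$ be the arcs of $T_v$ and $T_w$ assigned to it.
Add two new vertices $z_2,z_3$ and the seven arcs
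\[
z_1\to z_2,\quad z_2\to z_3,\quad z_3\to z_4,\qquad z_2\to z_0,\quad z_3\to z_1,\quad z_4\to z_2,\quad z_5\to z_3.
\]
The underlying graph of $H$ is simple, and has $6N$ vertices and at most $14N$ edges.
A vertex of $T_v$ gains at most two edges from each of two edges of $F$, so the maximum degree is at most $6$.

No vertex of $T_v$ is adjacent to a vertex of $T_w$ for $w\neq v$.
Inspecting the neighborhoods of $z_2$ and $z_3$, we see that the triangles of $H$ are exactly the $T_v$ and, for each edge $vw$ of $F$, the four triangles $z_iz_{i+1}z_{i+2}$ with $0\leq i\leq3$.
All of them are directed.
Two triangles share an edge precisely when they are consecutive in one of the sequences
\[
T_v,\quad z_0z_1z_2,\quad z_1z_2z_3,\quad z_2z_3z_4,\quad z_3z_4z_5,\quad T_w.
\]

A \emphd{packing} is a set $\cT$ of edge-disjoint triangles of $H$, and $\nu$ denotes the maximum size of a packing.
Let $I(\cT)\defeq\{v:T_v\in\cT\}$, and let $e(I)$ be the number of edges of $F$ inside $I$.
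A packing contains at most two of the four middle triangles in each sequence, and at most one if it contains both $T_v$ and $T_w$.
Since $F$ has $3N/2$ edges,
\begin{equation}\label{eq:pack}
|\cT|\leq|I|-e(I)+3N,\qquad\text{where }I=I(\cT).
\end{equation}
Conversely, for every independent set $I$ there is a packing with $I(\cT)=I$ and $|\cT|=|I|+3N$.
We always have $|I|-e(I)\leq\ind(F)$, and therefore
\begin{equation}\label{eq:nu}
\nu=\ind(F)+3N.
\end{equation}

\subsection{The multigraph}\label{subsec:G}

We fix our absolute constants in the following order.
With $K$ from Lemma~\ref{lemma:gadget}, let
\[
K_1\defeq2^{14}(6^6K)^6,\qquad h\defeq(3-2\sqrt2)/2,\qquad\delta\defeq\min\{\delta_0,\,h/12\}.
\]
(The constant $h$ is needed only in \S\ref{sec:mixing}.)
Choose an integer $\Lambda\geq24$ with $\Lambda^{3\delta}\geq e^3K_1^4$.
Finally, let $\varepsilon\leq1/(24\Lambda)$ be sufficiently small.
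Since $1\leq c\leq\varepsilon\Delta^{1/3}$, this makes $\Delta$ as large as we wish compared with the earlier constants.
Set
\[
s\defeq c+1,\qquad t\defeq\left\lfloor\frac{q^{1/3}}{\Lambda s}\right\rfloor,\qquad\tau\defeq ts,\qquad\lambda\defeq\frac q{\tau^3}.
\]
As $2\leq s\leq2\varepsilon\Delta^{1/3}$ and $q\leq2\Delta$, we have
\[
12\leq t\leq\frac{\Delta^{1/3}}{\Lambda},\qquad\frac{q^{1/3}}{2\Lambda}\leq\tau\leq\frac{q^{1/3}}{\Lambda}.
\]
Thus \eqref{eq:assume} holds. Moreover, $\lambda\geq\Lambda^3$ and $\Delta$ is large, so
\begin{equation}\label{eq:lambda}
\lambda^\delta\geq e^3K_1^4,\qquad\tau^4\geq q.
\end{equation}

To form $G$, take a copy of $B$ for each vertex of $H$.
For every arc $u\to u'$, add an edge from the set $R$ in the copy for $u$ to the set $L$ in the copy for $u'$.
Choose the endpoints of these edges to be distinct, which is possible as $t\geq6$.
Then $G$ is bipartite, and its degrees are $\Delta-1$ and $\Delta$.
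By \eqref{eq:mult}, $\mu(G)=O(c\Delta^{2/3})$.
The number of vertices is
\begin{equation}\label{eq:n}
n=12(t+1)N\leq\Delta^{1/3}N.
\end{equation}
The copies of $B$ form a $6$-clustering, with contracted graph $H$, in which every piece is a gadget.

For a coloring $\phi$ of $G$, let $\pi(\phi)$ be the linking $\pi(x)$, where $x$ is the restriction of $\phi$ to $E(H)$.
Let $\cT(\phi)$ be the set of closed trails of $\pi(\phi)$ with three edges.
This is a packing, and it can be computed from $\phi$ in polynomial time.
For a trail $Q$ with $\ell$ edges, define
\[
\omega(Q)\defeq\begin{cases}\tau^{-(\ell-1)}&\text{if $Q$ is open},\\ q\tau^{-\ell}&\text{if $Q$ is closed}.\end{cases}
\]
By \eqref{eq:lambda}, triangles have weight $\lambda$ and all other trails have weight at most $1$.

\begin{lemma}\label{lemma:weights}
The following hold.
\begin{enumerate}
\item\label{w:upper} For every real $k$, at most $K_1^NZ_0\lambda^k$ colorings $\phi$ have $|\cT(\phi)|\leq k$.
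\item\label{w:lower} For every packing $\cT$, at least $K_1^{-N}Z_0\lambda^{|\cT|}$ colorings $\phi$ have $\cT(\phi)=\cT$.
\item\label{w:mono} For every $E'\subseteq E(H)$ and $\alpha\in[q]$, at most $K_1^NZ_0\lambda^\nu\tau^{-|E'|}$ colorings give the color $\alpha$ to all edges of $E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a linking $\pi$.
By \eqref{eq:trails}, at most $q^{|E(H)|-|\pi|+\cyc(\pi)}$ vectors $x$ have $\pi(x)=\pi$.
By Lemma~\ref{lemma:gadget}, each of them extends to at most $K^{6N}(q/\tau)^{|\pi|}\prod_uW_u(\0)$ colorings.
So the number of colorings with $\pi(\phi)=\pi$ is at most
\begin{equation}\label{eq:onelinking}
K^{6N}Z_0\,q^{\cyc(\pi)}\tau^{-|\pi|}=K^{6N}Z_0\prod_{Q\text{ a trail of }\pi}\omega(Q).
\end{equation}
There are at most $(6^6)^{6N}$ linkings.
Summing over those with at most $k$ triangles proves \eqref{w:upper}.

For \eqref{w:mono}, note that the color of each trail meeting $E'$ is prescribed.
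Its factor in \eqref{eq:onelinking} can therefore be replaced by $\omega(Q)/q$.
This is at most $\tau^{-\ell}$ for a trail with $\ell$ edges, whether open or closed.
These trails cover $E'$, and the remaining trails contribute at most $\lambda^\nu$.
Now sum over all linkings.

For \eqref{w:lower}, let $\pi$ be the linking whose trails are the triangles of $\cT$ and the remaining single edges.
It has $3|\cT|$ pairs and $|E(H)|-2|\cT|$ trails.
The triangles are directed, so every pair consists of an incoming and an outgoing arc.
Hence each $\pi_u$ is crossing.
Color the trails one at a time, giving different colors to trails that share a vertex.
A trail shares a vertex with at most $15$ others, so there are at least $q/2$ choices at each step.
Each resulting vector $x$ has pattern exactly $\pi_u$ at every $u$.
By Lemma~\ref{lemma:gadget}, the number of colorings extending these vectors is at least
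\[
(q/2)^{|E(H)|-2|\cT|}\,K^{-6N}(q/\tau)^{3|\cT|}\prod_uW_u(\0)\geq2^{-14N}K^{-6N}Z_0\lambda^{|\cT|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:hard}]
Given $(F,a)$ as in Theorem~\ref{theo:gap}, construct $G$ in polynomial time.
Lemma~\ref{lemma:weights} gives
\begin{equation}\label{eq:sandwich}
K_1^{-N}Z_0\lambda^\nu\leq Z_q(G)\leq K_1^NZ_0\lambda^\nu.
\end{equation}
Let $M\defeq K_1^{-N}Z_0\lambda^{a+3N}$.
If $\ind(F)\geq a$, then $Z_q(G)\geq M$ by \eqref{eq:nu}.
If $\ind(F)\leq a-\delta_0N$, then \eqref{eq:lambda} gives
\[
Z_q(G)\leq K_1^{2N}\lambda^{-\delta N}M\leq e^{-3N}M.
\]
So an approximation within a factor $e^N$ distinguishes the two cases.
By \eqref{eq:n}, this proves part~\eqref{item:count}.

Next, let $\phi$ be a uniformly random coloring of $G$.
Lemma~\ref{lemma:weights}\,\eqref{w:upper}, together with \eqref{eq:sandwich} and \eqref{eq:lambda}, shows that
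\begin{equation}\label{eq:typical}
\Pr\big[|\cT(\phi)|\leq\nu-\delta N\big]\leq K_1^{2N}\lambda^{-\delta N}\leq K_1^{-2N}e^{-3N}.
\end{equation}
Suppose a sampler as in part~\eqref{item:sample} exists.
Run it on $G$, and accept if it returns a coloring $\phi$ with $|\cT(\phi)|>a+3N-\delta N$.
If $\ind(F)\geq a$, we accept with probability at least $1/2-e^{-3N}\geq1/3$.
If $\ind(F)\leq a-\delta_0N$, no packing is that large, and we never accept.
Hence $\mathsf{NP}=\mathsf{RP}$.
\end{proof}

\section{Proof of Theorem~\ref{theo:mixing}}\label{sec:mixing}

There are arbitrarily large simple cubic bipartite graphs whose second largest adjacency eigenvalue is at most $2\sqrt2$ \cite{MSS}.
Let $F$ be such a graph, with $N\geq80$ vertices and sides $A$ and $A'$.
By the standard eigenvalue bound on edge expansion, every set $S$ of at most $N/2$ vertices is left by at least $h|S|$ edges.
Build $H$ and $G$ from $F$ as in \S\ref{sec:hard}.
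Here $\ind(F)=N/2$.
For a packing $\cT$, define its \emphd{imbalance}
\[
D(\cT)\defeq|I(\cT)\cap A|-|I(\cT)\cap A'|.
\]

\begin{lemma}\label{lemma:balanced}
If $|D(\cT)|\leq N/4$, then $|\cT|\leq\nu-\delta N$.
\end{lemma}

\begin{proof}
Let $I\defeq I(\cT)$ and $J\defeq V(F)\setminus I$.
The set $S\defeq(I\cap A)\cup(J\cap A')$ has $N/2+D(\cT)$ vertices, so both it and its complement have at least $N/4$.
The edges leaving $S$ are exactly those inside $I$ or inside $J$.
Thus $e(I)+e(J)\geq hN/4$.
Counting degrees gives $e(I)-e(J)=3|I|-3N/2$, and so
\[
|I|-e(I)=\frac N2-\frac{2e(I)+e(J)}3\leq\frac N2-\frac{hN}{12}.
\]
The lemma follows from \eqref{eq:pack} and \eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:mixing}]
All probabilities refer to a uniformly random coloring $\phi$ of $G$.
Partition the colorings into $\Omega^+$, $\Omega^0$ and $\Omega^-$, according to whether $D(\cT(\phi))$ is above $N/4$, in $[-N/4,N/4]$, or below $-N/4$.
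There are maximum packings with $I(\cT)=A$ and with $I(\cT)=A'$.
So Lemma~\ref{lemma:weights}\,\eqref{w:lower} and \eqref{eq:sandwich} give $\Pr[\Omega^\pm]\geq K_1^{-2N}$.
By symmetry we may assume $\Pr[\Omega^+]\leq1/2$.
Lemma~\ref{lemma:balanced} and \eqref{eq:typical} give $\Pr[\Omega^0]\leq K_1^{-2N}e^{-3N}$.

Let $\Omega^*$ be the set of colorings in which some color appears on at least $N/10$ edges of $H$.
By Lemma~\ref{lemma:weights}\,\eqref{w:mono} and a union bound,
\[
\Pr[\Omega^*]\leq q\,2^{14N}K_1^{2N}\tau^{-N/10}\leq\big(2^{14}K_1^2\tau^{-1/20}\big)^N\leq K_1^{-2N}e^{-3N}.
\]
The second inequality uses $q\leq\tau^4$ and $N\geq80$.
The third holds because $\tau$ is large when $\varepsilon$ is small.

Consider a step of a bichromatic chain from a coloring outside $\Omega^*$.
It recolors fewer than $N/5$ edges of $H$, so it changes the pairing $\pi_u$ at fewer than $2N/5$ vertices $u$.
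Whether $T_v\in\cT(\phi)$ depends only on the pairings at the vertices of $T_v$, and these triangles are vertex-disjoint.
Hence the imbalance changes by less than $N/2$, and the step cannot go from $\Omega^+$ to $\Omega^-$.

So every step leaving $\Omega^+$ starts in $\Omega^*$ or ends in $\Omega^0$.
At stationarity, the probability of leaving $\Omega^+$ in one step, given that the chain is there, is thus at most
\[
\Phi\defeq\frac{\Pr[\Omega^*]+\Pr[\Omega^0]}{\Pr[\Omega^+]}\leq2e^{-3N}.
\]
The bottleneck inequality \cite[Theorem 7.4]{LP} states that the mixing time is then at least $1/(4\Phi)$.
This is at least $e^N$, and \eqref{eq:n} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{theo:fptas}}\label{sec:fptas}

Let $c\defeq q-\Delta$.
The pieces are now arbitrary, so we need a substitute for Lemma~\ref{lemma:gadget}.

\begin{lemma}\label{lemma:general}
Suppose $c\geq2d$.
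Every piece with maximum degree at most $\Delta$ and at most $d$ ports satisfies $W(x)\leq d^d(2q/c)^{|\pi(x)|}W(\0)$ for all $x$.
\end{lemma}

\begin{proof}
Let $\pi$ be a pairing, let $\{i,j\}\in\pi$, and fix $x$ with pattern $\pi$.
In a coloring counted by $W(x)$, at least $c$ colors are missing at the vertex of port $i$.
At least $c-d\geq c/2$ of them appear on no port.
Recolor port $i$ with one of these.
The new coloring determines the old one, and its ports have pattern $\pi'\defeq\pi\setminus\{\{i,j\}\}$.
At most $q$ vectors of port colors arise in this way, so $(c/2)W(\pi)\leq qW(\pi')$.
By induction, $W(\pi)\leq(2q/c)^{|\pi|}W(\0)$.
Now apply Lemma~\ref{lemma:kempe}.
\end{proof}

Call a nonempty set $S\subseteq V(H)$ \emphd{connected} if $H[S]$ is connected.
We use the following case of a theorem of Jenssen, Keevash and Perkins, which builds on \cite{KP,HPR}.

\begin{theorem}[{\cite[Theorem 8]{JKP}}]\label{theo:polymer}
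Fix $d$, and let $H$ have maximum degree at most $d$.
Suppose each connected set $S$ has a real weight $w(S)$, computable in time $e^{O(|S|)}$, such that
\begin{equation}\label{eq:KP}
\sum_{\substack{S'\text{ connected}\\ \operatorname{dist}(S,S')\leq1}}|w(S')|\,e^{2|S'|}\leq|S|\qquad\text{for every connected }S.
\end{equation}
Then the number
\[
\Xi\defeq\sum_{U\subseteq V(H)}\ \prod_{S\text{ a component of }H[U]}w(S)
\]
can be deterministically approximated within a factor $e^\xi$ in time polynomial in $|V(H)|$ and $1/\xi$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theo:fptas}]
Let $H$ be the contracted graph of the clustering.
We take $C_d\geq2d$, so that Lemma~\ref{lemma:general} applies.
If $W_u(\0)=0$ for some $u$, that lemma and \eqref{eq:Z} give $Z_q(G)=0$.
Otherwise, let $x$ be uniformly random in $[q]^{E(H)}$, and define
\[
g_u(x)\defeq\frac{W_u(x)}{W_u(\0)}-1,\qquad w(S)\defeq\E\prod_{u\in S}g_u(x).
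\]
The function $g_u$ depends only on the edges at $u$.
Hence different components of $H[U]$ involve independent variables, and \eqref{eq:Z} becomes
\[
Z_q(G)=Z_0\,\E\prod_{u\in V(H)}(1+g_u(x))=Z_0\,\Xi.
\]
We can compute $w(S)$ by enumerating the at most $q^{d|S|}$ assignments to the edges meeting $S$.
It remains to verify \eqref{eq:KP}.

If $\pi_u(x)=\0$, then $g_u(x)=0$.
Otherwise, $|g_u(x)|\leq d^d(2q/c)^{|\pi_u(x)|}$ by Lemma~\ref{lemma:general}.
Let $\Pi_S$ be the set of linkings $\pi$ such that $\pi_u\neq\0$ exactly when $u\in S$.
There are at most $d^{d|S|}$ of them, and each has $|\pi|\geq|S|$.
By \eqref{eq:trails}, the probability that $x$ is constant on every trail of $\pi$ is $q^{\cyc(\pi)-|\pi|}\leq q^{-2|\pi|/3}$.
Therefore
\[
|w(S)|\leq\sum_{\pi\in\Pi_S}d^{d|S|}\left(\frac{2q}c\right)^{|\pi|}q^{-2|\pi|/3}=d^{d|S|}\sum_{\pi\in\Pi_S}\eta^{|\pi|},\qquad\text{where }\eta\defeq\frac{2q^{1/3}}c.
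\]
Since $q^{1/3}\leq\Delta^{1/3}+c^{1/3}$ and $c\geq C_d\Delta^{1/3}$, we have $\eta\leq2C_d^{-1}+2C_d^{-2/3}$.
Choose $C_d$ so large that
\[
e^3d^{2d+1}\eta\leq\frac1{d+2}.
\]
Then $\eta\leq1$, and so $|w(S)|\leq(d^{2d}\eta)^{|S|}$.
At most $(ed)^k$ connected sets of size $k$ contain a given vertex, and at most $(d+1)|S|$ vertices lie within distance $1$ of $S$.
So the left side of \eqref{eq:KP} is at most
\[
(d+1)|S|\sum_{k\geq1}\big(e^3d^{2d+1}\eta\big)^k\leq|S|.
\]
Theorem~\ref{theo:polymer} now gives the required approximation.
\end{proof}

\end{document}
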